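\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}
\newtheorem{prop}[sat]{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The spine which fell to pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CY_n$ be the set of points in the Teichm\"uller space of flat $n$-tori whose systoles generate the fundamental group. Pettet and Souto proved that $\CY_n$ is not contractible for $n\ge5$. We prove that for large $n$ it is not even connected: it has isolated points, and components homeomorphic to spheres of every positive dimension less than $\dim\CY_n=\frac{n(n-1)}2$. Moreover, every finite connected simplicial complex is a component of $\CY_n$ for all large $n$.
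\end{abstract}
\maketitle

Let $\CT_n$ be the Teichm\"uller space of unit volume flat metrics on the torus $\BR^n/\BZ^n$, and put $d=\frac{n(n-1)}2$. The \emph{systoles} of a metric are the shortest non-trivial elements of the fundamental group $\BZ^n$. Ash \cite{Ash} showed that the metrics whose systoles generate a finite index subgroup form an $\SL_n\BZ$-equivariant deformation retract $\CX_n$ of $\CT_n$. This \emph{well-rounded retract} is a contractible polyhedral complex of dimension $d$. We are concerned with the subcomplex $\CY_n$ on which the systoles generate all of $\BZ^n$. It agrees with $\CX_n$ for $n\le4$, but Pettet and Souto \cite{PS1} proved:

\begin{sat}[Pettet--Souto]\label{old}
For $n\ge5$ the complex $\CY_n$ is not contractible.
\end{sat}

They later showed that no proper closed invariant subset of $\CX_n$ is contractible \cite{PS2}. Both proofs compare the top-dimensional homology of quotients by a finite index subgroup of $\SL_n\BZ$. Neither exhibits a degree in which $\CY_n$ itself has homology. The goal of this paper is to show that for large $n$ it has homology in every degree in which this is possible.

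\begin{sat}\label{main}
There is $n_0$ such that for all $n\ge n_0$ the complex $\CY_n$ has infinitely many isolated points and, for every $k=1,\dots,d-1$, infinitely many connected components homeomorphic to the sphere $S^k$. In particular, $\tilde H_k(\CY_n;\BZ)$ is infinitely generated for $0\le k\le d-1$, and it vanishes for all other $k$.
\end{sat}

The vanishing is clear, since $\CY_n$ is a subcomplex of a contractible $d$-dimensional complex. Observe also that, by the theorem, the quotient $\CY_n/\SL_n\BZ$ has at least $d$ components. Spheres are not the only components:

\begin{sat}\label{universal}
Let $K$ be a finite connected simplicial complex. For all sufficiently large $n$, infinitely many components of $\CY_n$ are homeomorphic to $K$.
\end{sat}

Thus every finitely presented group is the fundamental group of a component of $\CY_n$ for large $n$. Our $n_0$ is very large, and we do not know the first $n$ for which $\CY_n$ is disconnected. The next proposition shows that Theorem \ref{main} cannot hold for all $n\ge5$, and strengthens Theorem \ref{old} in that whole range. It is a short deduction from \cite{MS} and \cite{PS1}.

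\begin{prop}\label{small}
The complex $\CY_n$ is connected for $n\le9$. For every $n\ge5$ the vector space $H_*(\CY_n;\BZ/2\BZ)$ is infinite dimensional.
\end{prop}

The idea of the proofs is to add to the root lattice $D_n$ a nearly orthogonal family of vectors, about as long as the roots, each of which is needed to generate the resulting lattice. Inside $\CY_n$ none of them can stop being a systole, and this confines the metric to a tiny polytope. We explain this in Section \ref{generalities}. The difficulty is to add so many vectors without creating shorter ones, and it is dealt with in Sections \ref{blocks} and \ref{assembling}. Theorems \ref{universal} and \ref{main} are proved in Sections \ref{sec:universal} and \ref{sec:main}, and Proposition \ref{small} in Section \ref{sec:small}.

Several ingredients are borrowed. The polyhedral point of view, in which some minimal vectors force the presence of others, belongs to Voronoi's theory; see \cite{Schurmann,MS}. Lattices which need more than $n$ of their minimal vectors as generators were first found by Conway and Sloane \cite{CS}. Placing a short code at the vertices of a graph of large girth is an idea of Tanner \cite{Tanner}, and we obtain the graph by the switching argument of Erd\H os and Sachs \cite{ES}.

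\section{Generalities}\label{generalities}

We write $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ for the usual norms on $\BR^n$ and $e_1,\dots,e_n$ for the standard basis. For a matrix $M$, let $\|M\|$ be the largest $\ell^1$-norm of a row or a column. This norm is submultiplicative and dominates the operator norm. If $H$ is a quadratic form, $H(\cdot,\cdot)$ is the associated bilinear form and $H_{ij}=H(e_i,e_j)$. The subgroup generated by a set $U$ is $\langle U\rangle$.

Given a lattice $\Lambda\subset\BR^n$, a choice of basis and a rescaling identify $\CT_n$ with the set of positive definite forms whose minimum on $\Lambda\setminus\{0\}$ is $2$. Then $\CY_n$ consists of the forms whose minimal vectors generate $\Lambda$. As $\SL_n\BZ$ acts properly, a compact component of $\CY_n$ has infinitely many translates. So it suffices to find one component of each required type.

Let $D\subset\BZ^n$ be the lattice of vectors with even coordinate sum, or equivalently with $|z|^2$ even. Its \emph{roots} are the vectors $\pm e_i\pm e_j$ with $i\ne j$; its other non-zero vectors have $|z|^2\ge4$. For a set $B$ of coordinates let $D_B=D\cap\BR^B$.

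We will consider finite families $V$ of vectors $v=u_v/p_v$, where the \emph{numerator} $u_v$ is in $\BZ^n$ and the \emph{denominator} $p_v$ is an odd prime. A \emph{coefficient vector} is a family $t=(t_v)$ of integers with $|t_v|<p_v/2$, and we put $tV=\sum t_vv$. It is \emph{simple} if one $t_v$ is $\pm1$ and the others are $0$. We say that $V$ is \emph{$\rho$-separated} if
$$\dist(tV,\BZ^n)^2\ge\rho$$
whenever $t$ is neither zero nor simple. This property passes to subfamilies. To $V$ we associate the polyhedron of quadratic forms
$$F=\{H \mid H(w)\ge0\text{ for all roots }w,\ \ H(v)=2-|v|^2\text{ for all }v\in V\}.$$
A root $w$ is \emph{tight} at $H$ if $H(w)=0$. If all numerators lie in $D$, we let $F_\CY$ be the set of those $H\in F$ at which the tight roots generate the group $D/\langle u_v:v\in V\rangle$.

\begin{lem}\label{trap}
Let $V$ be a non-empty $2.2$-separated family with $u_v\in D$, $|v|_\infty\le\frac1{20}$ and $1.9\le|v|^2\le2$ for all $v\in V$. Assume that $|H_{ij}|\le\frac1{100n}$ for all $H\in F$ and all $i,j$. Then $F_\CY$ is homeomorphic to a compact open subset of $\CY_n$.
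\end{lem}
\begin{proof}
Let $\Lambda=D+\langle V\rangle$. Its elements have the form $tV+z$ with $z\in D$. For $v\in V$ and $z\ne0$ we have $|\pm v+z|^2\ge|v|^2+0.9|z|^2>3$. Hence every non-zero vector of $\Lambda$ other than the roots and $\pm V$ has squared length at least $2.2$. Moreover $tV\notin D$ for $t\ne0$, so $\Lambda/D=\bigoplus_v\BZ/p_v\BZ$, with the $v$ generating the summands. In particular $\Lambda/\langle V\rangle=D/\langle u_v:v\in V\rangle$.

Suppose that $H$ has operator norm less than $\frac1{20}$, and let $Q=|\cdot|^2+H$. Then $Q>2$ on all non-zero vectors of $\Lambda$ except possibly the roots and $\pm V$. If $Q\in\CY_n$, then every $v\in V$ is minimal, for otherwise the minimal vectors would not generate $\Lambda/D$. So $Q\in\CY_n$ if and only if $H\in F_\CY$. This exhibits $F_\CY$ as an open subset of $\CY_n$. It is compact because it is a union of faces of the polytope $F$.
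\end{proof}

We fix once and for all a large integer $s$ and put $\eta=s^{-3}$. The choice of $s$ is subject only to Lemma \ref{matrix} below and to finitely many numerical inequalities. A \emph{frame} on a set $J$ of coordinates is the family of rows of a $J\times J$ matrix
$$M=\sqrt2\,\Omega+E,\qquad \Omega\text{ orthogonal},\quad\|\Omega\|\le s+1,\quad\|E\|\le2s^{-2}.$$
We call $\|E\|$ the \emph{error}. As $s$ is large, we have
\begin{equation}\label{frame}
\|{}^tMM-2\Id\|\le\tfrac1{100},\qquad\|M\|\le2s,\qquad\|M^{-1}\|\le s.
\end{equation}

\begin{lem}\label{rigid}
Let $W$ be a frame on $J$, where $|J|\ge4$, and let $H$ be non-negative on the roots in $\BR^J$. Then $|H_{ij}|\le\sum_{v\in W}H(v)$ for all $i,j\in J$.
\end{lem}
\begin{proof}
We have $2|H_{ij}|\le H_{ii}+H_{jj}$ for $i\ne j$. With $A={}^tMM$ this gives
$$\sum_{v\in W}H(v)=\sum_{i,j}A_{ij}H_{ij}\ge\sum_i r_iH_{ii},\qquad r_i=A_{ii}-\sum_{j\ne i}|A_{ij}|\in[1.99,2.01].$$
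At most one $H_{ii}$ is negative, and its absolute value is then at most each of the others. So the last sum is at least $\max_iH_{ii}=\max_{i,j}|H_{ij}|$.
\end{proof}

\section{The building blocks}\label{blocks}

In this section we construct separated frames:

\begin{prop}\label{block}
Fix $C\ge1$. Let $p_0$ be sufficiently large, and let $N$ be sufficiently large in terms of $C$ and $p_0$. Then there are $CN$ primes $p_v\in[p_0,2p_0]$, not necessarily distinct, with the following property. For any integers $0\le m_v\le\eta^2p_v^2$ there are $u_v\in\BZ^N$ with
$$|u_v|^2=2p_v^2-m_v$$
such that the vectors $v=u_v/p_v$ satisfy $|v|_\infty\le\frac1{50}$ and form a $3$-separated family which is the union of $C$ frames with error at most $s^{-2}$.
\end{prop}

\begin{bem}
This already shows that $\CY_n$ is disconnected for large $n$. Take $C=1$, $N=n$ and $m_v=0$. Then $F=\{0\}$ by Lemma \ref{rigid}, and Lemma \ref{trap} yields an isolated point.
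\end{bem}

We begin with an orthogonal matrix whose rows stay away from integer points.

\begin{lem}\label{matrix}
For all large $r$ there is an orthogonal $r\times r$ matrix $O$ each of whose rows $h$ satisfies $|h|_\infty\le\frac1{10}$ and:
\begin{enumerate}
\item $\dist(z,\BR h)^2\ge\min\{0.99|z|^2,9\}$ for $z\in\BZ^r$ with $|z|\le r^5$;
\item $\dist(\lambda h,\BZ^r)\ge\min\{|\lambda|,2\}$ for $\lambda\in\BR$ with $|\lambda|\le r^5-2$.
\end{enumerate}
\end{lem}
\begin{proof}
We claim that for a Haar random $O$, with probability tending to $1$, every row $h$ and every $z\in\BZ^r$ with $|z|\le r^5$ satisfy
\begin{equation}\label{dichotomy}
|\langle h,z\rangle|\le|z|/10\quad\text{or}\quad\dist(z,\BR h)\ge3.
\end{equation}
Each row is uniformly distributed on the sphere. There are polynomially many $z$ with $|z|\le100$, and each violates the first alternative with probability at most $2e^{-r/200}$. A longer $z$ violates the second with probability at most $(3/|z|)^{r-1}$. By comparing volumes, at most $(5\rho/\sqrt r+3)^r$ integer points have $|z|\le\rho$. So for $200\le\rho\le2r^5$ the shell $\rho/2<|z|\le\rho$ contributes at most
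$$\frac\rho6\Big(\frac{30}{\sqrt r}+\frac{18}\rho\Big)^r\le r^52^{-r}.$$
Summing over dyadic shells and over rows proves the claim.

Now \eqref{dichotomy} gives (1) and, for $z=e_i$, the bound on $|h|_\infty$. If (2) fails, there is an integer vector $z\ne0$ with $|\lambda h-z|<\min\{|\lambda|,2\}$. The first alternative in \eqref{dichotomy} must hold, whence $|z|<2.1$ and $|\lambda|<4.1$. But then $|\lambda h-z|^2\ge\lambda^2+|z|^2-0.82|z|>\lambda^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
Every large $N$ is the sum of a large multiple of $s$ and a large multiple of $s+1$, and the conclusion is preserved by orthogonal direct sums. So we may assume that $N$ is a multiple of some $r\in\{s,s+1\}$. Let $O$ be as in Lemma \ref{matrix}, with rows $h_1,\dots,h_r$.

\medskip\noindent\emph{The graph.}
We use a set of \emph{slots}: one hundred slots of weight $2^j$ for each $j\ge0$ with $2^j\le\eta p_0$, and four spare slots. The vertices of our graph are the $N$ coordinates and, for each of the $C$ frames, $N/r$ \emph{cells} and $N/r$ \emph{groups}. Each group consists of $r$ \emph{rows}, numbered $1,\dots,r$, which will index the vectors $v$. For each frame the edges are given by the following bijections between sets of $N$ elements, where ``number'' means an element of $\{1,\dots,r\}$:
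\begin{itemize}
\item one between the coordinates and the pairs (cell, number), which identifies the coordinates of each cell with those of $\BR^r$;
\item one between the pairs (group, number) and the pairs (cell, number);
\item for each slot, one between the rows and the coordinates; here the edge joins the coordinate to the group containing the row.
\end{itemize}

The degrees are bounded independently of $N$. Given $g$, we can therefore make the girth larger than $g$ when $N$ is large. Indeed, suppose that the girth is $\ell\le g$ and that $xy$ lies on a cycle of length $\ell$. Choose an edge $x'y'$ of the same bijection at distance more than $g$ from $xy$, and replace the two by $xy'$ and $x'y$. A cycle through a new edge either contains an old path from $\{x,y\}$ to $\{x',y'\}$, or contains old paths from $x$ to $y$ and from $x'$ to $y'$ which avoid the deleted edges. In both cases it is longer than $\ell$. So the number of cycles of length $\ell$ drops, no shorter one appears, and we can iterate. We will choose $g\ge4$ below, depending only on $s$, $C$ and $p_0$.

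A group \emph{reaches} a coordinate if it is joined to it directly or through a cell; it then does so in only one way. Two rows \emph{meet} if their groups reach a common coordinate. Each row meets at most $\Delta=O(\log^2p_0)$ rows. For large $p_0$ we can thus assign primes $p_v\in[p_0,2p_0]$ to the rows so that distinct rows which meet have distinct primes. Let $\Pi$ be the product of all primes in this interval.

\medskip\noindent\emph{The vectors.}
If the pair $(\alpha,k)$, where $\alpha$ is a group, is matched with the number $l$ of a cell, let $f_{\alpha,k}\in\BR^N$ be the vector $h_l$ placed on the coordinates of that cell. For each frame these vectors form an orthonormal basis. For the $i$-th row $v$ of $\alpha$ put $\Omega_v=\sum_kO_{ki}f_{\alpha,k}$. For each frame the $\Omega_v$ are the rows of an orthogonal matrix $\Omega$ with $\|\Omega\|\le r$ and with entries at most $\frac1{100}$ in absolute value.

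On the cells adjacent to $\alpha$, define $u_v$ by rounding $(1-100\eta^2)\sqrt2\,p_v\Omega_v$ to the nearest integers. At the coordinate matched with $v$ by a slot of weight $2^j$, give $u_v$ the entry $2^j$. The squares of these weights add up to at most $134\eta^2p_v^2$. So for large $p_0$ the squared length obtained so far falls short of $2p_v^2-m_v$ by an integer between $0$ and $401\eta^2p_v^2$. Write it as a sum of four squares and use the four spare slots to make up the difference. All other entries of $u_v$ are $0$.

Each row and each column of a frame has one entry for each slot. Hence the error is at most $300\eta\le s^{-2}$, and $|v|_\infty\le\frac1{50}$.

\medskip\noindent\emph{Separation.}
Let $t$ be neither zero nor simple. Call a group \emph{active} if $t_v\ne0$ for one of its rows $v$. At a coordinate where such a $u_v$ has a slot of weight $1$, the entry of $tV$ is a non-integral element of $\frac1\Pi\BZ$, since the other rows contributing there have other primes. At most $\Delta$ groups reach one coordinate. So we are done if at least $3\Delta\Pi^2$ groups are active.

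Otherwise the active groups, the adjacent cells and the coordinates they reach span a subgraph whose size is bounded in terms of $s$, $C$ and $p_0$. We take $g$ larger than this bound, so that the subgraph is a forest. Call an active group $\alpha$ \emph{extreme} if all other active groups in its tree lie behind a single edge at $\alpha$. The coordinates which $\alpha$ reaches through its remaining edges are reached by no other active group; call them \emph{private}. Let $t_\alpha\in\BZ^r$ be the part of $t$ belonging to $\alpha$. We claim that the private coordinates of $\alpha$ contribute at least $1.9$ to $\dist(tV,\BZ^N)^2$, and at least $3.8$ if $t_\alpha$ is not simple. This suffices, because either there are two extreme groups, or only one group is active.

If $|t_v|\ge1/\eta$ for a row $v$ of $\alpha$, then $2^j|t_v|/p_v\in[\frac14,\frac12]$ for one of the weights $2^j$. At least $99$ of the corresponding coordinates are private, and they contribute at least $99/16$.

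If not, then $|t_\alpha|_1\le r/\eta\le2s^4$. On the cells adjacent to $\alpha$, each row $v$ of $\alpha$ is within $200\eta^2$ of $\sqrt2\,\Omega_v$. So on the private cells $tV$ is within $\frac1{100}$ of
$$\sum_k\lambda_kf_{\alpha,k},\qquad\lambda_k=\sqrt2\,\langle h_k,t_\alpha\rangle.$$
All cells except possibly one, say the $k_0$-th, are private. By Lemma \ref{matrix}, the squared distance from the integers of the displayed vector, restricted to these cells, is at least
$$\sum_{k\ne k_0}\min\{\lambda_k^2,4\}\ge\min\{2\dist(t_\alpha,\BR h_{k_0})^2,4\}\ge\min\{1.98|t_\alpha|^2,4\}.$$
The claim follows.
\end{proof}

\section{Assembling the blocks}\label{assembling}

A \emph{system} consists of a partition of the $n$ coordinates into an ordered list of \emph{blocks} and a family $V$ of vectors $v=u_v/p_v$, each assigned to a block, subject to the following conditions. Each $v$ is the sum of a \emph{core}, supported on its block, and a \emph{decoration}, supported on later blocks and of $\ell^1$-norm at most $\eta$. The cores assigned to a block, with their denominators $p_v$, form a possibly empty subfamily of a family given by Proposition \ref{block}. Given $t$, we call a block \emph{active} if $t_v\ne0$ for some $v$ assigned to it.

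\begin{lem}\label{concatenate}
Let $V$ be a system, let $t$ be neither zero nor simple, and let $E$ be a set containing at most one coordinate of each block. Then the coordinates outside $E$ contribute at least $2.5$ to $\dist(tV,\BZ^n)^2$.
\end{lem}
\begin{proof}
On the first active block $tV$ is a combination of cores. If this combination is not simple, it contributes at least $3-\frac14$. If it is simple, it contributes at least $1.99$, and there is a second active block. There $tV$ is a non-trivial combination of cores plus at most one decoration, which contributes at least $(\sqrt{1.99}-\eta)^2>1$.
\end{proof}

If all vectors of $V$ have $|v|^2=2$ and $V$ contains a frame on all coordinates, then $F$ is a point. To get a polytope of positive dimension which is still small enough for Lemma \ref{trap}, we need a few vectors with $|v|^2$ very slightly less than $2$. These require denominators which grow with $n$. From now on $q$ is a prime in $[n^{100},2n^{100}]$ and $\delta=q^{-1/2}$. \emph{Bounded} means bounded independently of $n$, and $o(1)$ refers to $n\to\infty$.

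A block $J$ is \emph{$\Pi$-regular} if the following holds. Every vector of $V$ which does not vanish on $J$ has denominator dividing $\Pi$. If such a vector is not assigned to $J$, then it is assigned to the immediately preceding block, and its denominator differs from those of the vectors assigned to $J$.

\begin{lem}\label{tune}
For every integer $\Pi\ge4$ there is $T$ with the following property. Let $V$ be a system, let $X\subset V$, and let $Z$ be a set of coordinates containing the supports of the vectors in $X$. Assume that $|X|$, $|Z|$, the sizes of the blocks and the number of blocks which are not $\Pi$-regular are bounded, and that
$$p_v>2T\quad\text{and}\quad\eta^2/2\le2-|v|^2\le\eta^2\qquad\text{for }v\in X.$$
Then for large $n$ each $v\in X$ can be replaced by a vector $x_v\in\frac1qD$, with denominator $q$, so that:
\begin{enumerate}
\item the new family is $2.2$-separated;
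\item $|x_v|^2=2-\delta(1+o(1))$;
\item on $Z$ we have $x_v=v+o(1)$; outside $Z$ the $x_v$ have disjoint supports of size $O(\log n)$ and $\ell^1$-norm at most $2\eta$.
\end{enumerate}
All of this remains true if we add to each numerator $qx_v$ an arbitrary element of $D_Z$ with entries at most $n^{20}$ in absolute value.
\end{lem}

We refer to this replacement as \emph{tuning} $X$.

\begin{proof}
Put $\nu=3\Pi^2$ and $T=2\nu/\eta$. For each $v\in X$ and each $j\ge0$ with $2^j\le\eta q/4\nu$, choose $\nu$ new coordinates and give $v$ the entry $2^j/q$ there. These entries have $\ell^1$-norm at most $\eta/2$. At one further new coordinate put a real number in $(0,\eta]$ which brings the squared length to $2-\delta$. Then round this entry and the entries in $Z$ so as to land in $\frac1qD$.

The set $E$ of all new coordinates has size $O(\log n)$. So we can choose them in distinct blocks $J$ such that $J$ and its predecessor $J^-$ are $\Pi$-regular and disjoint from $Z$, and such that the pairs $\{J^-,J\}$ are mutually disjoint. Rounding and the permitted modifications move each vector by $O(n^{-80})=o(\delta)$. This gives (2) and (3).

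For (1), let $t$ be neither zero nor simple. If all tuned vectors have coefficients smaller than $T$ in absolute value, then $t$ is also a coefficient vector for $V$. Outside $E$ the old and the new combination differ by $o(1)$, so Lemma \ref{concatenate} applies.

Otherwise some tuned vector $x$ has $|t_x|\ge T$, and then $2^j|t_x|/q\in[\frac14,\frac12]$ for one of our $j$. Consider the $\nu$ corresponding coordinates and their pairs $\{J^-,J\}$. If neither block of a pair is active, the coordinate contributes at least $\frac1{16}$. If one of them is active, the combination of its cores has squared distance at least $1.9$ from the integers, so it has a non-integral entry outside $E$. By regularity, the corresponding entry of the whole combination is a non-integral element of $\frac1\Pi\BZ$. Thus each pair contributes at least $\Pi^{-2}$, and the total is at least $3$.
\end{proof}

In both of our applications the vectors which are not tuned will have $|v|^2=2$, and hence numerators in $D$. After tuning, Lemma \ref{trap} then applies for large $n$ as soon as the forms in $F$ have entries $O(\delta)$.

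\section{Proof of Theorem \ref{universal}}\label{sec:universal}

\begin{named}{Theorem \ref{universal}}
Let $K$ be a finite connected simplicial complex. For all sufficiently large $n$, infinitely many components of $\CY_n$ are homeomorphic to $K$.
\end{named}

\begin{proof}
We show that any finite complex $K$, connected or not, is homeomorphic to some $F_\CY$. Identify the vertex set of $K$ with the set $I$ of the last $c$ coordinates, and let $B$ be the set of the remaining ones. We will make $F$ a simplex with vertex set $I$.

\medskip\noindent\emph{The group.}
Choose distinct primes $P_\sigma$, one for each minimal non-face $\sigma$ of $K$, and let $P$ be their product. Put
$$R=\Big\{z\in\BZ^I\ \Big|\ \sum_{i\in\sigma}z_i\equiv0\bmod P_\sigma\text{ for all }\sigma\Big\}.$$
Then $\BZ^I/R=\bigoplus_\sigma\BZ/P_\sigma\BZ$. For $I'\subset I$, the $e_i$ with $i\in I'$ generate this group if and only if $I'$ meets every $\sigma$, that is, if and only if $I\setminus I'$ is a face of $K$.

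Let $P_i$ be the product of the $P_\sigma$ with $i\in\sigma$, and $P_{ij}$ the product of those for which $\sigma$ contains exactly one of $i,j$. Fix an integer $L>4s^2P$ coprime to $P$. The vectors $P_ie_i$ and $LP_{ij}(e_i-e_j)$ generate $R$. Indeed, they lie in $R$, the group they generate contains $P\BZ^I$, and modulo each $P_\sigma$ they span the hyperplane defined by $\sigma$.

\medskip\noindent\emph{The system.}
Apply Proposition \ref{block} with $c+2$ frames, labelled by $I\cup\{0,*\}$, and with $p_0$ large in terms of $K$ and $L$. Let $\Pi$ be the product of the primes in $[p_0,2p_0]$ and let $T$ be given by Lemma \ref{tune}. Divide $B$ into blocks of bounded size to which the proposition applies. For one \emph{special} block use primes larger than $2T$ and $p_0$; for all others use $[p_0,2p_0]$. The last block is $I$, and no vector is assigned to it. Writing $y$ for a core and $p$ for its denominator, we take the following vectors:
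\begin{itemize}
\item[(i)] the frame $0$ of every block in $B$, without decoration;
\item[(ii)] for $i\in I$ and every $y$ in a frame labelled $i$, the vector $y+\alpha e_i$ with $\alpha=\pm P_i/p$;
\item[(iii)] for each pair $i<j$ in $I$, one vector $y+\alpha(e_i-e_j)$ with $\alpha=LP_{ij}/p$, where $y$ is in the frame $*$ of a non-special block $B_{ij}$, and these blocks are distinct;
\item[(iv)] one vector $y+\alpha_0\sum_{i\in I}e_i$ with $\alpha_0\in\frac1p\BZ\cap[\frac\eta{4c},\frac\eta{2c}]$, where $y$ is in the frame $*$ of the special block.
\end{itemize}
In (i)--(iii) choose $m_v$ so that $|v|^2=2$, and in (iv) let $m_v=\lfloor\eta^2p^2\rfloor$. The cores do not depend on the signs in (ii), which we now specify.

Define $\zeta_i\in\BR^B$ by requiring $\langle\zeta_i,y\rangle=-\alpha/2$ for all vectors $y+\alpha e_i$ of type (ii). By \eqref{frame} we have $|\zeta_i|_\infty\le sP/2p_0<\frac12$. Expand the core $y$ of the vector (iii) as $\sum_lc_ly_l$ in the frame $i$ of $B_{ij}$. Then $\sum|c_l|\le2s^2$. Give the decoration of $y_l$ the sign of $c_l$. Do the same with the frame $j$ of $B_{ij}$, but with opposite signs. By the choice of $L$, the vector (iii) then satisfies
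\begin{equation}\label{signs}
-\alpha/2<\langle\zeta_i,y\rangle<0<\langle\zeta_j,y\rangle<\alpha/2.
\end{equation}
All other signs are arbitrary.

Finally tune the vector (iv), taking for $Z$ the union of $I$ and the special block. Use the freedom in Lemma \ref{tune} to make the $I$-coordinates of its numerator multiples of $P$. The result is $x=y_x+\sum_{i\in I}x_ie_i$ with $y_x\in\BR^B$, $|y_x|_1\le3s$ and $x_i=\alpha_0+o(1)$. Projection to the $I$-coordinates identifies $D/D_B$ with $\BZ^I$, and the images of the numerators generate $R$.

\medskip\noindent\emph{The polytope.}
Let $H\in F$. By (i) and Lemma \ref{rigid}, $H$ vanishes on $\BR^B$. Put $\lambda_i=H_{ii}$ and $\xi_i=(H_{i\beta})_{\beta\in B}$ for $i\in I$. The roots $e_i\pm e_\beta$ impose the conditions
\begin{equation}\label{box}
\lambda_i\ge2|\xi_i|_\infty.
\end{equation}
The equations (ii) say that $\xi_i=\lambda_i\zeta_i$. The equations (iii) then become
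\begin{equation}\label{pairs}
2H_{ij}=a_{ij}\lambda_i+a_{ji}\lambda_j,
\end{equation}
where $a_{ij}=1+2\langle\zeta_i,y\rangle/\alpha$ and $a_{ji}=1-2\langle\zeta_j,y\rangle/\alpha$ lie in $(0,1)$ by \eqref{signs}. So the roots $e_i\pm e_j$ with $i,j\in I$ impose nothing beyond \eqref{box}, and they are tight only when $\lambda_i=\lambda_j=0$. Lastly
\begin{equation}\label{slice}
H(x)=\sum_{i\in I}\gamma_i\lambda_i,\qquad\gamma_i=x_i\Big(x_i+2\langle\zeta_i,y_x\rangle+\sum_{j\ne i}a_{ij}x_j\Big).
\end{equation}
Since $2|\langle\zeta_i,y_x\rangle|\le3s^2P/p_0$ and $p_0$ is large, we have $\gamma_i\ge\alpha_0^2/2$.

Thus $F$ is the simplex $\{\lambda_i\ge0,\ \sum\gamma_i\lambda_i=2-|x|^2\}$, and its forms have entries $O(\delta)$. At a point with $I'=\{i\mid\lambda_i=0\}$, the tight roots are those of $D_{B\cup I'}$. They generate $D$ modulo the numerators if and only if $I\setminus I'$ is a face of $K$. Hence $F_\CY$ is a copy of $K$, and Lemma \ref{trap} concludes the proof.
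\end{proof}

A variation gives the low-dimensional spheres in Theorem \ref{main}.

\begin{lem}\label{low}
Fix $c\ge2$. For large $n$ and every $m$ with $c-1\le m\le cn/2$, some compact open subset of $\CY_n$ is homeomorphic to $S^{m-1}$.
\end{lem}
\begin{proof}
Run the construction above with $K$ the boundary of the simplex on $I$. Then $\BZ^I/R$ is non-trivial and is generated by each single $e_i$. Now delete $m-c+1$ vectors of type (ii), leaving alone the blocks $B_{ij}$ and the blocks on which $x$ does not vanish. This is possible because only $O(\log n)$ blocks are excluded.

The group $R$ and the formulas \eqref{pairs} and \eqref{slice} are unchanged, while the $\xi_i$ gain $m-c+1$ free parameters in total. So $F$ is cut out by the inequalities \eqref{box} in an affine space of dimension $m$, and its forms still have entries $O(\delta)$. The inequalities are all strict at an interior point of the old simplex. Hence $F$ is an $m$-dimensional polytope. At its interior points only the roots of $D_B$ are tight, and at each boundary point some $e_i\pm e_\beta$ is tight as well. Therefore $F_\CY=\partial F$.
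\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{named}{Theorem \ref{main}}
For all large $n$ the complex $\CY_n$ has infinitely many isolated points and, for every $k=1,\dots,d-1$, infinitely many connected components homeomorphic to $S^k$.
\end{named}

We again aim for $F_\CY=\partial F$. This time almost all roots may be facets of $F$, and each of them has to generate the same finite group. The following lemma, proved at the end of the section, takes care of this. We call a subset of $D$ \emph{primitive} if it is part of a basis of $D$.

\begin{lem}\label{arithmetic}
Let $U\subset D$ be primitive, and suppose that $D/\langle U\rangle$ has rank $r\ge1$ and is generated by the roots supported on a set $Z$ of coordinates. Let $u_1,\dots,u_{r+j}\in D$, where $j\ge0$. Assume that $|Z|$ is bounded and that all these vectors, including those of $U$, have length at most $\frac32q$. For large $n$ one can add to each $u_i$ an element of $D_Z$ with entries at most $n^{20}$ in absolute value so that:
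\begin{enumerate}
\item $U'=U\cup\{u_1,\dots,u_{r-1}\}$ is primitive, with $n-1$ elements;
\item the group $D/\langle U,u_1,\dots,u_{r+j}\rangle$ is non-trivial, and it is generated by each single root which does not lie in $\langle U'\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
We use three kinds of blocks from Proposition \ref{block}, chosen in the following order and independently of $n$.
\begin{itemize}
\item \emph{Chain blocks} carry one frame, with $m_v=1$. We fix two types, of the same size $b$ and with disjoint sets of primes.
\item \emph{Bulk blocks} carry two frames. Their primes are much larger than those of the chain blocks, and all sizes in some range $[a_0,2a_0)$ with $a_0\ge4$ are allowed.
\item \emph{Final blocks} carry two frames, with $m_v=\lfloor\eta^2p_v^2\rfloor$. Their primes exceed $2T$, where $T$ is given by Lemma \ref{tune} for the product $\Pi$ of all primes used so far. All sizes in some range $[b_0,b_0+b)$ with $b_0\ge b$ are allowed.
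\end{itemize}
Put $c_0=a_0^2b_0+b$. Lemma \ref{low}, with $c=2$ and $c=2c_0$, yields $S^{m-1}$ as a compact open subset of $\CY_n$ for $1\le m\le c_0n$. The case $m=1$ gives isolated points. It remains to treat $c_0n\le m\le d$. For such $m$ we have $d-m\le\binom{n-c_0}2$, so we can write
$$d-m=\binom a2+j_1+j_2,$$
where either $a=j_1=0$ and $0\le j_2<a_0^2$, or else $j_2=0$, $a_0\le a\le n-c_0$ and $0\le j_1<a$.

\medskip\noindent\emph{The system.}
Divide the first $a$ coordinates, which form the set $B$, into bulk blocks. Divide the others into chain blocks $J_1,J_2,\dots$, at least one and of alternating types, followed by $a_0^2$ final blocks. Let $I$ be the union of the final blocks and $r=|I|$. We take the following vectors, again writing $p$ for the denominator of the core:
\begin{itemize}
\item[(i)] the first frames of the bulk blocks, without decoration;
\item[(ii)] the frames of the chain blocks, where the $l$-th vector of a block is decorated with the entry $1/p$ at the $l$-th coordinate of the next block;
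\item[(iii)] $j_1$ vectors $y+u_*/p$, where the $y$ are in the second frames of the bulk blocks, and $u_*$ is the numerator of a fixed vector $v_*$ of type (ii) assigned to $J_1$;
\item[(iv)] the first frames of the final blocks;
\item[(v)] one vector from the second frame of each of $j_2$ final blocks.
\end{itemize}
In (i) and (iii) choose $m_v$ so that $|v|^2=2$; in (ii) this holds already. The vectors (iii) are legitimate because the bulk primes are large. All blocks except the first two chain blocks and the final blocks are $\Pi$-regular. Tune the vectors (iv) and (v), taking for $Z$ the union of $J_1$, $I$ and, if $a>0$, one coordinate $\beta\in B$. Decorations and tuning add $O(\eta)$ to the error, so the vectors (i), (ii) and (iv) form a frame $\CB$ on all $n$ coordinates. Its orthogonal matrix $\Omega$ is block diagonal.

\medskip\noindent\emph{The group.}
Let $U$ consist of a basis of $D_B$ made of roots, together with the numerators of type (ii). Each of these numerators expresses one coordinate vector of a block in terms of those of the preceding block. Hence the quotient of $\BZ^n$ by $\BZ^B$ and these numerators is free on the $e_i$ with $i\in Z'$, where $Z'$ consists of $J_1$ and all but the first $b$ coordinates of $I$. If $a>0$, this quotient is $D/\langle U\rangle$, and it is generated by the roots $e_i+e_\beta$ with $i\in Z'$. If $a=0$, then $D/\langle U\rangle=D_{Z'}$. In both cases Lemma \ref{arithmetic} applies to $U$ and to the numerators of type (iv), followed by those of type (v). We modify these numerators accordingly, as Lemma \ref{tune} allows.

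The numerators of types (i) and (iii) lie in $\langle U\rangle$. So the group in Lemma \ref{arithmetic} is $G=D/(D_B+\langle u_v:v\in V\rangle)$. No root $w\notin D_B$ lies in $\langle U'\rangle$. Otherwise, one of the coordinates of $w$ in the basis $\CB$ would be a non-zero multiple of an odd prime, and \eqref{frame} would give $|w|^2\ge1.99\cdot9$. Therefore:
\begin{itemize}
\item[$(*)$] $G\ne0$, and every root outside $D_B$ generates $G$.
\end{itemize}
Since $U'$ is primitive, such a root also lies outside the real span $W$ of the vectors (i) and (ii).

\medskip\noindent\emph{The polytope.}
By Lemma \ref{rigid} applied to $\CB$, the forms in $F$ have entries $O(\delta)$. By the same lemma applied to the vectors (i), they vanish on $\BR^B$. So $F$ lies in the affine space
$$A=\{H\mid H|_{\BR^B}=0,\ \ H(v)=2-|v|^2\text{ for }v\text{ of types (ii)--(v)}\}.$$
We claim that these equations are independent, and that $A$ contains a positive semidefinite form $H_*$ with kernel $W$. Granting this, we have
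$$\dim A=\binom{n+1}2-\binom{a+1}2-(n-a)-j_1-j_2=m,$$
and $H_*$ is positive on all roots outside $D_B$. Hence $F$ is an $m$-dimensional polytope, and its boundary consists of the points at which some root outside $D_B$ is tight. By $(*)$ we get $F_\CY=\partial F\cong S^{m-1}$, and Lemma \ref{trap} finishes the proof.

To prove the claim, let $(\ell_v)_{v\in\CB}$ be the basis dual to $\CB$ and put
$$H_0=\sum_{x\text{ of type (iv)}}(2-|x|^2)\,\ell_x^2.$$
This form is positive semidefinite with kernel $W$, and it satisfies all equations except possibly those of type (v). The restriction of a form to $\BR^B$ and its values on the vectors (ii) and (iv) can be prescribed independently, since $\CB$ is a basis. It remains to consider the types (iii) and (v), at most one of which occurs.

If $j_2=0$, take $H_*=H_0$. Let $\ell$ be a combination of the $\ell_v$ with $v$ of type (i). The form $\ell\,\ell_{v_*}$ vanishes on $\BR^B$ and on $\CB$, and its value at a vector $y+u_*/p$ of type (iii) is a fixed non-zero multiple of $\ell(y)$. The $y$ are linearly independent, so these values are arbitrary. This proves independence.

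If $j_2>0$, let $y_1,\dots,y_{j_2}$ be the vectors of type (v). Let $c_i=(\ell_v(y_i))_{v\in\CB}$, and let $b_i$ be the restriction of $c_i$ to the set $\CB_i$ of vectors of $\CB$ assigned to the block of $y_i$. The matrix of $\CB$ is within $O(s^{-2})$ of $\sqrt2\,\Omega$ in operator norm, and $y_i$ is within $O(\eta)$ of its core. Moreover, distinct cores $y,y'$ of one block have $|y\pm y'|^2\ge3$, so that $|\langle y,y'\rangle|\le\frac12$. It follows that
$$|c_i-b_i|=O(s^{-2}),\qquad|b_i|=1+O(s^{-2}),\qquad|b_i|_\infty\le\tfrac14+O(s^{-2}),$$
with absolute implied constants. The forms
$$H_i=\Big(\sum_{x\in\CB_i}b_i(x)\ell_x\Big)^2-\sum_{x\in\CB_i}b_i(x)^2\ell_x^2$$
vanish on $\CB$ and satisfy $|H_i|\le2\sum_{x\in\CB_i}\ell_x^2$. Hence $\sum_{k\ne i}|H_k(y_i)|=O(s^{-4})$, while $H_i(y_i)=|b_i|^4-\sum_xb_i(x)^4\ge0.9$. So the matrix $(H_k(y_i))$ is diagonally dominant, which proves independence. For large $n$, both $H_0(y_i)$ and $2-|y_i|^2$ equal $\delta(1+O(s^{-2}))$. Thus there are $\mu_k=O(s^{-2}\delta)$ such that $H_*=H_0+\sum_k\mu_kH_k$ lies in $A$. This form is still positive definite in the variables $\ell_x$ with $x$ of type (iv), and the claim follows.
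\end{proof}

We still owe the reader the proof of Lemma \ref{arithmetic}. It uses Iwaniec's bound \cite{Iwaniec} for Jacobsthal's function: given $\omega\ge2$ primes, every run of $O(\omega^2\log^2\omega)$ consecutive integers contains one divisible by none of them. By the Chinese remainder theorem, one may equally well avoid any one residue class modulo each prime.

\begin{proof}[Proof of Lemma \ref{arithmetic}]
We begin with an observation. Let $f_1,\dots,f_k$ and $u$ be elements of an abelian group. For each of $\omega$ primes $\pi$, let $\lambda_\pi$ be a homomorphism to $\BZ/\pi\BZ$ which does not kill all the $f_i$. Then there are integers $z_i=O(\omega^3)$ with
\begin{equation}\label{sieve}
\lambda_\pi\Big(u+\sum_iz_if_i\Big)\ne0\quad\text{for all these }\pi.
\end{equation}
Indeed, choose $z_1,z_2,\dots$ in turn, and deal with $\pi$ at the last index $i$ for which $\lambda_\pi(f_i)\ne0$. At that moment only one residue class of $z_i$ modulo $\pi$ is forbidden.

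Let $f_1,\dots,f_k$ be the roots supported on $Z$. All vectors below have length at most $2q$, so all minors formed from them are at most $(2q)^n\le2^{n^2}$ in absolute value. Hence a linearly independent set of such vectors becomes dependent in $D/\pi D$ for at most $n^2$ primes $\pi$.

We prove (1) by adjoining $u_1,\dots,u_{r-1}$ one at a time. Let $u$ be the next vector and $\bar D$ the quotient of $D$ by $U$ and the previous ones. It is free of rank at least $2$. We must make $u$ non-zero in $\bar D/\pi\bar D$ for every prime $\pi$. Choose $f$ among the $f_i$ which is non-zero in $\bar D$. For each of the at most $n^2$ primes dividing $f$ in $\bar D$, and for one further prime, choose a non-zero functional $\lambda_\pi$ on $\bar D/\pi\bar D$ which kills $f$. Modify $u$ so that \eqref{sieve} holds. The extra prime ensures that $u$ and $f$ are now linearly independent in $\bar D$. For every $z\in\BZ$, the vector $u+zf$ is non-zero modulo the primes dividing $f$, and modulo those for which $u$ and $f$ remain independent. At most $n^2$ primes are left, and each forbids at most one residue class of $z$. So some $z=O(n^6)$ works.

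For (2), let $\varphi:D\to\BZ$ be a surjection with kernel $\langle U'\rangle$. The integers $\varphi(f_i)$ generate $\BZ$. Let $\Sigma$ be the set of primes dividing some non-zero $\varphi(w)$ with $w$ a root. Then $|\Sigma|\le n^4$, so there is a prime $P\le n^5$ outside $\Sigma$. Adding multiples of the $f_i$ with coefficients less than $P$, we can make $\varphi(u_r),\dots,\varphi(u_{r+j})$ divisible by $P$. Then apply \eqref{sieve} to $u_r$ and the vectors $Pf_i$, to make $\varphi(u_r)$ prime to every element of $\Sigma$. The coefficients used are $O(n^{17})$. The group in (2) is now $\BZ/g\BZ$, where $g$ is divisible by $P$ and coprime to every non-zero $\varphi(w)$.
\end{proof}

\section{Proof of Proposition \ref{small}}\label{sec:small}

Martinet and Sch\"urmann \cite[Theorem 1.1]{MS} proved that a lattice of dimension $n\le9$ which is generated by its minimal vectors has a basis of minimal vectors. So for $n\le9$ the complex $\CY_n$ is the union, over all bases of $\BZ^n$, of the convex sets of forms with minimum $2$ for which the given basis consists of minimal vectors. If two bases differ by adding one basis vector to another, the corresponding sets share a form isometric to the root lattice $A_2\oplus A_1^{n-2}$. Any two bases are related by such moves, permutations and sign changes. Hence $\CY_n$ is connected.

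Now let $n\ge5$, and use coefficients in $\BZ/2\BZ$. It is shown in \cite[Section 4]{PS1} that if $\Gamma$ is a torsion free finite index subgroup of the level $2$ congruence subgroup of $\SL_n\BZ$, then
\begin{equation}\label{PS}
H_d(\CY_n/\Gamma)\to H_d(\CT_n/\Gamma)=H_d(\Gamma)
\end{equation}
is not surjective. In particular $H_d(\Gamma)\ne0$. Suppose that $H_*(\CY_n)$ is finite dimensional, and choose such a $\Gamma$ acting trivially on it. Let $k$ be maximal with $H_k(\CY_n)\ne0$. Since $\Gamma$ has cohomological dimension $d$, the Cartan--Leray spectral sequence gives
$$H_{d+k}(\CY_n/\Gamma)\cong H_d(\Gamma)\otimes H_k(\CY_n)\ne0.$$
As $\dim\CY_n=d$, this forces $k=0$. But then every component of $\CY_n$ is acyclic and $\Gamma$-invariant, so \eqref{PS} is surjective. This contradiction completes the proof.\qed

\end{document}
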